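# The Wideband Slope of Interference Channels: A Characterization to Within a Polylogarithmic Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper treats the scalar complex $K$-user Gaussian interference channel with constant coefficients, as the power tends to zero at fixed bandwidth. For almost every channel we show that the optimal sum slope is within a factor $O(\log^2(K/\epsilon))$ of the slope of Gaussian vector signaling. Here $\epsilon$ is the margin by which the weak links are weak. A factor of order $\log K$ cannot be avoided, because on-off signaling gains that much. For channels with i.i.d. coefficients the sum slope is $O(\sqrt K)$, so no form of interference alignment keeps the slope per user away from zero. We also show that the slope is locally Lipschitz at almost every channel, and that no algorithm approximates it to within a factor $K^{o(1)}$.

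## I. Introduction

At low signal-to-noise ratio $\rho$, the trade-off between bandwidth and energy is governed by the first two terms of the spectral efficiency,
$$R=\rho-\frac{\rho^2}{\mathcal S_0}+o(\rho^2)\quad\text{nats per complex symbol}.\tag{1}$$
The first term fixes the minimum energy per bit. The coefficient $\mathcal S_0$ is Verdú's wideband slope [1]. Interference leaves the first term unchanged [2], so the slope is where its cost first appears. For $K$ equally strong users the sum slope is $2K$ without interference and $2$ with time division (TDMA). The problem is to locate the optimum between these extremes.

Shen and Høst-Madsen studied two versions of this problem. When the bandwidth grows, propagation delays allow interference alignment, and a sum slope of $K$ is achievable with probability one [3]. When the bandwidth is fixed and small, delays play no role. For that case they found an open set of channels, next to the all-ones channel, on which TDMA is nearly optimal [4]. They asked whether such behavior is typical, and they left the characterization of the slope open.

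The exact slope is known for strong interference [3] and for noisy interference [5]–[7]. Constant-gap results such as [8] give no information as the rates vanish. Rao and Hassibi [9] observed, for two users, that when a fixed input law is scaled toward zero, the second-order term depends only on the input covariances. This does not give a converse, because the block length tends to infinity before the power tends to zero, and the input law may change with the power.

Our main result is a converse that applies to every channel and every code. Let $\mathcal S_G$ be the best slope obtained with Gaussian vector inputs when strong interferers are decoded and weak ones are treated as noise. Then, for almost every channel,
$$\mathcal S_G\le \mathcal S_0\le O\big(\log^2(K/\epsilon)\big)\,\mathcal S_G$$
(Theorem 6). So lattices, rate splitting and all other coding structures together gain at most a polylogarithmic factor, within a range that spans a factor $K$. Four further results complete the picture.

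- **A logarithm is necessary.** On-off signaling can beat $\mathcal S_G$ by a factor of order $\log K$ (Theorem 11).
- **Typical channels have vanishing slope per user.** With i.i.d. coefficients the sum slope is $O(\sqrt K)$ (Theorem 8). With equal direct gains and uniform phases it still tends to infinity (Lemma 10). Thus neither TDMA behavior nor the linear growth of [3] is typical.
- **The slope is locally Lipschitz at almost every channel** (Theorem 12). The degrees of freedom, in contrast, are discontinuous [10].
- **The slope is uncomputable,** even to within a factor $K^{o(1)}$ (Theorem 13).

The converse uses optimal transport. Polyanskiy and Wu [11] introduced Talagrand's inequality to the interference channel in order to find a corner point of the two-user capacity region. A bound on transport distance does not determine the sign of the second-order term. We obtain that sign from Caffarelli's contraction theorem, and a quantitative bound from Markov's inequality for polynomials. Hermite expansions, and the benefit of skewed inputs on two-user channels, are due to Abbe and Zheng [12].

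## II. System Model And Preliminaries

The channel is
$$y_j=\sum_{i=1}^K C_{ji}x_i+z_j,\qquad j=1,\dots,K,$$
where the noise is i.i.d. $\mathcal{CN}(0,1)$ and the coefficients are constant and known to all nodes. Each receiver is phase-synchronized with its own transmitter, so $C_{jj}>0$. As in [4], every user has average power at most $P$. Logarithms are natural unless marked otherwise. Put
$$\Gamma=\sum_jC_{jj}^2,\qquad \rho=\Gamma P,\qquad p_j=C_{jj}^2/\Gamma,\qquad h_{ji}=C_{ji}/C_{ii}.$$

A cross link $(j,i)$, $i\ne j$, is *weak* if $|h_{ji}|<1$ and *strong* if $|h_{ji}|>1$. Let $\mathcal W$ be the set of weak links. A channel is *regular* if every cross link is weak or strong. The regular channels form an open set of full measure.

### A. Real Vector Model

To allow circularly asymmetric signaling [13], we identify a block of $n$ complex symbols with $\mathbb R^N$, where $N=2n$ and $\langle a,b\rangle=\operatorname{Re}a^\dagger b$. Multiplication by $h_{ji}$ is then a real matrix $\mathbf H_{ji}$, equal to $|h_{ji}|$ times an orthogonal matrix. After scaling, the channel is
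$$Y_j=X_j+\sum_{i\ne j}h_{ji}X_i+Z_j,\qquad E|X_j|^2\le Np_j\rho .$$
Throughout, $Z$ and $Z_j$ are standard Gaussian vectors in $\mathbb R^N$, independent of the inputs. We write $\tau(\mathbf A)=\operatorname{Tr}(\mathbf A)/N$.

### B. Performance Measures

**Definition 1 (Sum slope).** Let $C_{\rm sum}(P)$ be the sum capacity, and let
$$\mathcal S(P)=\frac{\rho^2}{\rho-C_{\rm sum}(P)}.$$
The lower and upper sum slopes $\underline{\mathcal S}_0$ and $\overline{\mathcal S}_0$ are the lower and upper limits of $\mathcal S(P)$ as $P\downarrow0$.

Both equal the sum slope of [4] whenever the expansion (1) exists. We do not assume that it does. TDMA and the single-user bounds give
$$\log(1+\rho)\le C_{\rm sum}(P)\le\sum_j\log(1+p_j\rho),\tag{2}$$
so $2\le\underline{\mathcal S}_0\le\overline{\mathcal S}_0\le2K$.

For independent inputs, define the *deficits*
$$\Lambda_j=\tfrac12Np_j\rho-I(X_j;Y_j),\qquad \Lambda=\sum_j\Lambda_j .$$
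Fano's inequality and random coding give the usual multi-letter formula for capacity [14]. In this notation it reads
$$\mathcal S(P)=\sup\frac{N\rho^2}{2\Lambda},\tag{3}$$
where the supremum is over all $N$ and all independent inputs that meet the power constraints. Codebooks are finite and means can be subtracted, so zero-mean inputs of finite support suffice.

**Definition 2 (Gaussian slope).** A family of real positive semidefinite $N\times N$ matrices $\mathbf A_1,\dots,\mathbf A_K$ is *feasible* if $\tau(\mathbf A_j)=p_j$ for all $j$. Put
$$L(\mathbf A)=\sum_j\tau(\mathbf A_j^2)+2\sum_{(j,i)\in\mathcal W}\tau(\mathbf A_j\mathbf H_{ji}\mathbf A_i\mathbf H_{ji}^T),\qquad \mathcal S_G=\frac{2}{\inf L(\mathbf A)} .$$
The infimum is over all even $N$ and all feasible families.

The cross terms have a convenient form. Write each $\mathbf A_j$ as a sum of real outer products $aa^T$ over a list $\mathcal A_j$ of vectors. Viewing these vectors in $\mathbb C^n$, set
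$$\alpha_{ji}=\frac1{2N}\sum_{a\in\mathcal A_j,\,b\in\mathcal A_i}|a^\dagger b|^2,\qquad \beta_{ji}=\frac1{2N}\sum_{a\in\mathcal A_j,\,b\in\mathcal A_i}(a^\dagger b)^2 .$$
Up to scale, $\alpha$ and $\beta$ are the Gram matrices of the tensors $\sum a\otimes\bar a$ and $\sum a\otimes a$. Hence both are positive semidefinite. Also $|\beta_{ji}|\le\alpha_{ji}$. Since $(\operatorname{Re}w)^2=(|w|^2+\operatorname{Re}w^2)/2$, every complex $h$ with matrix $\mathbf H$ satisfies
$$\tau(\mathbf A_j\mathbf H\mathbf A_i\mathbf H^T)=|h|^2\alpha_{ji}+\operatorname{Re}(h^2\beta_{ji}).\tag{4}$$

### C. Divergence And Estimation

All vectors in this subsection have zero mean and finite second moment. Define
$$D(X)=\mathrm{KL}(X+Z\,\|\,Z)=\tfrac12E|X|^2-I(X;X+Z).$$
For independent $X$ and $S$, the chain rule gives
$$I(X;X+S+Z)=\tfrac12E|X|^2-\big[D(X+S)-D(S)\big].\tag{5}$$
The left side is at most $I(X;X+Z)$, so
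$$D(X+S)-D(S)\ge D(X)\ge0.\tag{6}$$

We use the relation between mutual information and estimation [15], [16] in the following form. For independent vectors $V_k$ and smooth complex coefficients $c_k(\lambda)$,
$$\frac{d}{d\lambda}D\Big(\sum_kc_kV_k\Big)=E\Big\langle\sum_k\dot c_km_k,\ \sum_kc_km_k\Big\rangle,\qquad m_k=E\Big[V_k\,\Big|\,\sum_lc_lV_l+Z\Big].\tag{7}$$

The next lemma says that an input with a small deficit can hardly be estimated across a weak link.

**Lemma 3.** *If $|h|<1$ and $R$ is independent of $(X,Z)$, then*
$$E\big|E[X\mid hX+R+Z]\big|^2\le\frac{2D(X)}{1-|h|^2}.$$

*Proof.* Let $F(s)=E|E[X\mid\sqrt sX+Z]|^2$. This function is nondecreasing, and (7) gives $2D(X)=\int_0^1F(s)\,ds$. Hence $F(|h|^2)\le2D(X)/(1-|h|^2)$. Rotating the observation changes nothing. Adding $R$ can only reduce the second moment of the estimate, by Jensen's inequality. ∎

## III. Transport Outer Bound

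We first bound the loss at a single receiver, and then apply that bound at all receivers at once.

### A. The Cost Of Overlapping With Interference

By (5), a signal $X$ received with interference $S$ loses $D(X+S)-D(S)$ nats relative to its energy. The following lemma bounds this loss from below by the overlap between a matrix attached to $X$ and the estimation error of $S$. Its constants do not depend on the block length.

**Lemma 4.** *Let $X$ have zero mean and finite support. There is a symmetric matrix $\mathbf Q$, depending only on the law of $X$, such that*
$$0\preceq\mathbf Q\preceq\operatorname{cov}X,\qquad \operatorname{Tr}(\operatorname{cov}X-\mathbf Q)\le2D(X),\qquad \operatorname{Tr}\mathbf Q^2\le8D(X),\tag{8}$$
*and the following holds. Let $S$ be independent of $X$, with zero mean and finite support, and let $m=E[S\mid S+Z]$. Then for every integer $d\ge1$,*
$$\operatorname{Tr}\big[\mathbf Q\,(\operatorname{cov}S-E\,mm^T)\big]\le8d^2\Big(D(X+S)-D(S)+2^{-d}\sqrt{2D(X)\,E|m|^2}\Big).\tag{9}$$

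Appendix A contains the proof.

### B. Outer Bound On The Sum Slope

Because $\mathbf Q$ does not depend on $S$, one matrix per user serves at every receiver. This turns an arbitrary code into a feasible family.

**Theorem 5.** *Consider any channel. Let $0<\epsilon\le1$, let $\mathcal E$ be a set of cross links with $|h_{ji}|^2\le1-\epsilon$, and put*
$$d=\big\lceil\log_2(2K/\sqrt\epsilon)\big\rceil.\tag{10}$$
*For every $\eta>0$ there is a feasible family with*
$$\sum_j\tau(\mathbf A_j^2)\le\frac4{\overline{\mathcal S}_0}+\eta,\qquad \sum_{(j,i)\in\mathcal E}\tau(\mathbf A_j\mathbf H_{ji}\mathbf A_i\mathbf H_{ji}^T)\le\frac{8d^2}{\overline{\mathcal S}_0}+\eta .$$

Appendix B contains the proof. The main result follows.

**Theorem 6.** *Consider a regular channel whose weak links satisfy $|h_{ji}|^2\le1-\epsilon$, where $0<\epsilon\le1$. With $d$ as in (10),*
$$\mathcal S_G\ \le\ \underline{\mathcal S}_0\ \le\ \overline{\mathcal S}_0\ \le\ (8d^2+2)\,\mathcal S_G .$$

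*Proof.* Theorem 5 with $\mathcal E=\mathcal W$ gives $\inf L\le(4+16d^2)/\overline{\mathcal S}_0$. The lower bound is Lemma 9 below. ∎

Apart from the margin $\epsilon$, the factor depends on neither the gains, the phases, nor the topology. We have not tried to optimize its constant.

**Corollary 7.** *If all cross gains are real and $0<a\le h_{ji}^2\le1-\epsilon$, then $\overline{\mathcal S}_0\le(8d^2+2)\max(2,1/a)$.*

*Proof.* Here $L(\mathbf A)\ge\min(1,2a)\,\tau\big((\sum_j\mathbf A_j)^2\big)\ge\min(1,2a)$. ∎

For complex gains some condition on the phases is needed. If the direct gains are equal and all cross gains are imaginary, real-valued inputs avoid interference entirely and give slope $K$. This is the phase alignment example discussed in [13]. The next theorem shows that such linear growth is atypical.

**Theorem 8.** *Let the cross coefficients be i.i.d. copies of a random variable $\zeta$ with $\Pr(|\zeta|<1,\ \operatorname{Re}\zeta\ne0)>0$. Suppose that at least $\theta\Gamma$ of the direct gains are at least $1$, for a fixed $\theta>0$. Then, with probability tending to one as $K\to\infty$,*
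$$\overline{\mathcal S}_0\le c\sqrt K,$$
*where $c$ depends only on $\theta$ and the law of $\zeta$.*

Appendix C contains the proof. The theorem covers unit direct gains. By conditioning on the direct gains, it also covers the Rayleigh model, in which all $K^2$ coefficients are i.i.d. $\mathcal{CN}(0,1)$. In both cases the interference-free slope has order $K$, so the fraction of it that can be retained tends to zero. In the large bandwidth regime that fraction is at least $1/2$ [3].

## IV. Achievable Schemes

### A. Gaussian Vector Signaling

**Lemma 9.** *Every regular channel has $\underline{\mathcal S}_0\ge\mathcal S_G$.*

*Proof.* Fix a feasible family. User $j$ draws its codebook from i.i.d. blocks with law $\mathcal N(0,\rho\mathbf A_j)$, at a rate of at most $Np_j\rho/2$ per block. Across a strong link,
$$I(X_i;Y_j)=\tfrac12|h_{ji}|^2Np_i\rho-O(\rho^2),$$
which exceeds the rate of user $i$ for small $\rho$. So each receiver can decode and remove its strong interferers.

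Put $\mathbf B_j=\sum_{i:(j,i)\in\mathcal W}\mathbf H_{ji}\mathbf A_i\mathbf H_{ji}^T$. Treating the remaining interference as noise, user $j$ obtains
$$\frac1N\log\frac{\det(\mathbf I+\rho\mathbf A_j+\rho\mathbf B_j)}{\det(\mathbf I+\rho\mathbf B_j)}=p_j\rho-\frac{\rho^2}2\big[\tau(\mathbf A_j^2)+2\tau(\mathbf A_j\mathbf B_j)\big]+O(\rho^3)$$
nats per complex symbol. Summing over $j$ gives slope $2/L(\mathbf A)$. ∎

**Lemma 10.** *Let the direct gains be $1$. Let the cross coefficients be i.i.d. and circularly symmetric, with modulus almost surely different from $1$. Then $\underline{\mathcal S}_0\to\infty$ in probability as $K\to\infty$.*

*Proof.* Fix $\delta>0$. Join users $i$ and $j$ unless both $|\operatorname{Re}h_{ji}|$ and $|\operatorname{Re}h_{ij}|$ are at most $\delta$. This is a random graph with a fixed edge probability below one. With high probability it has a proper coloring with $\chi=o(K)$ colors [17].

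Take $n=K$, and give each color class of size $s$ its own $s$ time slots. Each member of the class uses $2/s$ times the projection onto the real parts of those slots as its matrix $\mathbf A_j$. This family is feasible, and $L(\mathbf A)\le2\chi/K+4\delta^2$. Since $\delta$ is arbitrary, Lemma 9 completes the proof. ∎

### B. On-Off Signaling

Let every user send rare pulses of one common polarity. When the cross gains are negative, an interfering pulse points away from the desired pulse and is easy to tell apart from it. Larger pulses strengthen this effect, but they make the direct link less efficient. Pulses of energy about $\log K$ balance the two losses.

**Theorem 11.** *Let the direct gains be equal.*

1. *If $-1\le\operatorname{Re}h_{ji}\le0$ for all $i\ne j$, then $\underline{\mathcal S}_0\ge\frac16\log K$.*
2. *If $|h_{ji}+\frac34|<\frac1{20}$ for all $i\neq j$, then $\mathcal S_G\le4$. Consequently $\underline{\mathcal S}_0\ge\frac1{24}(\log K)\,\mathcal S_G$.*

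Appendix D contains the proof. The channels in part 2 have a constant margin $\epsilon$. So the factor in Theorem 6 cannot be replaced by $o(\log K)$.

## V. Continuity And Computability Of The Sum Slope

The main theorem of [4] is a semicontinuity statement at the all-ones channel. The next result gives continuity at every regular channel.

**Theorem 12.** *For each $K$, both $\underline{\mathcal S}_0$ and $\overline{\mathcal S}_0$ are locally Lipschitz functions of the coefficients on the set of regular channels.*

Appendix E contains the proof.

The matrices in Definition 2 have unbounded size, and one might hope for a formula that can be evaluated. No such formula exists, even as a rough approximation.

**Theorem 13.** *Let $g$ be a computable function with positive integer values and $\log g(K)/\log K\to0$. Consider channels with unit direct gains and cross gains in $\{0,\frac12\}$, with $K$ part of the input. No algorithm returns, for every such channel, a rational number $s$ with*
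$$\underline{\mathcal S}_0/g(K)\le s\le g(K)\,\overline{\mathcal S}_0 .$$

Appendix F contains the proof. Although the channel is classical, covariance matrices that avoid interference behave like quantum colorings of the interference graph. The existence of such colorings is undecidable [18], [19], and Theorem 6 transfers this from $\mathcal S_G$ to the true slope. The connection between Gram matrices of positive semidefinite matrices and quantum strategies is due to [20], [21].

## VI. Conclusion

In the small bandwidth regime, the wideband slope is determined up to a polylogarithmic factor by a quadratic problem in the input covariances. The slope varies continuously with a regular channel. For a typical large network it is far above the TDMA value and far below the interference-free value. The large gains that alignment gives at high SNR and at large bandwidth are therefore absent for typical channels in this regime.

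Several points remain open. We have not closed the gap between $\log K$ and $\log^2K$, and we do not know whether the dependence on $\epsilon$ is necessary. The exact growth rate for random channels is not determined. We have also not shown that the lower and upper slopes always coincide.

## References

[1] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[2] G. Caire, D. Tuninetti, and S. Verdú, "Suboptimality of TDMA in the low-power regime," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[3] M. Shen and A. Høst-Madsen, "The wideband slope of interference channels: The large bandwidth case," arXiv:1010.5661.

[4] M. Shen and A. Høst-Madsen, "The wideband slope of interference channels: The small bandwidth case," arXiv:1207.4252.

[5] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

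[6] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[7] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low interference regime and new outer bounds on the capacity region," arXiv:0802.3495.

[8] R. Etkin, D. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[9] C. Rao and B. Hassibi, "The Gaussian interference channel at low SNR," *Proc. IEEE ISIT*, 2004.

[10] R. Etkin and E. Ordentlich, "The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[11] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

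[12] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," arXiv:1002.2271.

[13] V. R. Cadambe, S. A. Jafar, and C. Wang, "Interference alignment with asymmetric complex signaling: Settling the Høst-Madsen–Nosratinia conjecture," arXiv:0904.0274.

[14] R. Ahlswede, "Multi-way communication channels," *Proc. 2nd Int. Symp. Inf. Theory*, 1971.

[15] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[16] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[17] G. Grimmett and C. McDiarmid, "On colouring random graphs," *Math. Proc. Cambridge Philos. Soc.*, vol. 77, 1975.

[18] Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, "MIP\* = RE," arXiv:2001.04383.

[19] S. J. Harris, "Universality of graph homomorphism games and the quantum coloring problem," arXiv:2305.18116.

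[20] M. Laurent and T. Piovesan, "Conic approach to quantum graph parameters using linear optimization over the completely positive semidefinite cone," *SIAM J. Optim.*, vol. 25, 2015.

[21] J. Sikora and A. Varvitsiotis, "Linear conic formulations for two-party correlations and values of nonlocal games," *Math. Program.*, vol. 162, 2017.

[22] L. Caffarelli, "Monotonicity properties of optimal transportation and the FKG and related inequalities," *Comm. Math. Phys.*, vol. 214, 2000.

[23] S. Chewi and A.-A. Pooladian, "An entropic generalization of Caffarelli's contraction theorem via covariance inequalities," arXiv:2203.04954.

[24] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[25] Y. Hu, "Itô–Wiener chaos expansion with exact residual and correlation, variance inequalities," *J. Theoret. Probab.*, vol. 10, 1997.

[26] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*. Springer, 1995.

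[27] F. Juhász, "The asymptotic behaviour of Lovász' $\vartheta$ function for random graphs," *Combinatorica*, vol. 2, 1982.

[28] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.

[29] M. R. Garey and D. S. Johnson, "The complexity of near-optimal graph coloring," *J. ACM*, vol. 23, 1976.

## Appendix A: Proof of Lemma 4

We use three known results. Transport is for the quadratic cost.

- **Caffarelli's theorem** ([22], in the form of [23, Theorem 1]). Let $e^{-V}$ be a smooth probability density on $\mathbb R^N$ with finite second moment and $\nabla^2V\preceq\mathbf I$. The optimal map from it to the standard Gaussian law is the gradient of a convex function and is 1-Lipschitz.
- **Talagrand's inequality** [24]. The optimal coupling of a random vector $Y$ with $Z$ satisfies $E|Y-Z|^2\le2\,\mathrm{KL}(Y\|Z)$.
- **Markov's inequality** [26]. A polynomial $q$ of degree at most $d$ satisfies $|q'(0)|\le4d^2\max_{[0,1/2]}|q|$.

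Let $T_tw(z)=E\,w(tz+\sqrt{1-t^2}\,Z)$. This operator multiplies the degree-$k$ Hermite component $w_k$ of $w$ by $t^k$. For functions with square-integrable gradients under the Gaussian law,
$$E[w(Z)Z]=E\nabla w(Z),\qquad E\langle\nabla w,\nabla w'\rangle=\sum_kk\,E[w_kw'_k].\tag{11}$$

For a finitely supported vector $S$, let
$$\Psi_S(y)=\log E\exp\big(\langle S,y\rangle-|S|^2/2\big).$$
This is the log-density of $S+Z$ with respect to the law of $Z$. Its gradient is $E[S\mid S+Z=y]$ and its Hessian is $\operatorname{cov}(S\mid S+Z=y)$. Both are bounded, and $\Psi_S$ is convex.

**Step 1: the matrix $\mathbf Q$.** The density $e^{-V}$ of $X+Z$ has $\nabla^2V=\mathbf I-\nabla^2\Psi_X\preceq\mathbf I$. So the optimal map $\nabla\psi$ from $X+Z$ to $Z$ is 1-Lipschitz.

The optimal map in the reverse direction is $\nabla\psi^*$, where $\psi^*$ is the convex conjugate. The domain of $\psi^*$ is convex and has full measure, so it is all of $\mathbb R^N$. Since $\nabla\psi$ is 1-Lipschitz, the function $\varphi(z)=\psi^*(z)-|z|^2/2$ is convex. Put $v=\nabla\varphi$. Then
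$$Z+v(Z)\overset{d}=X+Z,\qquad Ev(Z)=0,\qquad E|v(Z)|^2\le2D(X),\tag{12}$$
where the last bound is Talagrand's. The Gaussian Poincaré inequality shows that $\varphi$ is square-integrable as well.

Define $\mathbf Q=2E[v(Z)Z^T]$. For $0<t<1$, the field $T_tv=t^{-1}\nabla T_t\varphi$ is the gradient of a smooth convex function. Its Jacobian is therefore symmetric and positive semidefinite. By (11), the mean of this Jacobian is $t\mathbf Q/2$. Hence $\mathbf Q$ is symmetric and $\mathbf Q\succeq0$.

Taking covariances in (12) gives $\operatorname{cov}X=\mathbf Q+E\,vv^T$. Bessel's inequality gives $\operatorname{Tr}(\mathbf Q/2)^2\le E|v|^2$. Together with (12), these prove (8).

**Step 2: convexity.** Put $J=D(X+S)-D(S)$, $f(z)=E\Psi_S(S+z)$ and $u=\nabla f$. The function $f$ is convex, and $D(S)=Ef(Z)$. Also
$$D(X+S)=\mathrm{KL}(X+S+Z\,\|\,S+Z)+E\Psi_S(X+S+Z)\ge Ef(X+Z).$$
By (12) and the tangent inequality for $f$,
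$$J\ge E\big[f(Z+v(Z))-f(Z)\big]\ge E\langle v(Z),u(Z)\rangle.\tag{13}$$
Jensen's inequality and the law of total covariance give
$$E|u(Z)|^2\le E|m|^2,\qquad E\nabla^2f(Z)=\operatorname{cov}S-E\,mm^T.\tag{14}$$

**Step 3: a monotone power series.** For $0\le t\le1$ let
$$G(t)=E\langle T_tv(Z),u(Z)\rangle=\sum_{k\ge1}b_kt^k,\qquad b_k=E\langle v_k,u_k\rangle.$$
There is no constant term because $Ev=0$. By Cauchy–Schwarz, (12) and (14),
$$\sum_k|b_k|\le B:=\sqrt{2D(X)\,E|m|^2}.$$
By (11) and (14), $2b_1$ is the left side of (9).

As in the correlation inequality for convex functions [25], (11) gives
$$tG'(t)=E\operatorname{Tr}\big[\nabla T_tv(Z)\,\nabla^2f(Z)\big]\ge0\qquad(0<t<1),$$
because both matrices are positive semidefinite. With (13), this shows that $0\le G(t)\le G(1)\le J$ on $[0,1]$.

**Step 4: the linear coefficient.** The polynomial $q(t)=\sum_{k\le d}b_kt^k$ differs from $G$ by at most $2^{-d}B$ on $[0,\frac12]$. Markov's inequality gives
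$$b_1=q'(0)\le4d^2(J+2^{-d}B),$$
which is (9). ∎

## Appendix B: Proof of Theorem 5

Take independent zero-mean inputs of finite support, and put $\ell=4\Lambda/(N\rho^2)$. Let
$$S_j=\sum_{i:(j,i)\in\mathcal E}h_{ji}X_i,\qquad m_j=E[S_j\mid S_j+Z].$$
Revealing the other interferers to receiver $j$ cannot decrease $I(X_j;Y_j)$. So (5) gives
$$\Lambda_j\ge\tfrac12\big(Np_j\rho-E|X_j|^2\big)+D(X_j+S_j)-D(S_j).\tag{15}$$
In particular, $D(X_j)\le\Lambda_j$ by (6). Apply Lemma 3 to each term of $m_j$ and use Cauchy–Schwarz. This gives
$$E|m_j|^2\le K\sum_i\frac{2D(X_i)}\epsilon\le\frac{2K\Lambda}\epsilon.\tag{16}$$

**The matrices.** Let $\mathbf Q_j$ be the matrix of Lemma 4 for $X_j$. By (6), (8) and (15),
$$Np_j\rho-2\Lambda_j\le\operatorname{Tr}\mathbf Q_j\le Np_j\rho,\qquad\operatorname{Tr}\mathbf Q_j^2\le8\Lambda_j .$$
Form $\mathbf Q'_j$ by replacing each eigenvalue $x$ of $\mathbf Q_j$ with $\min(x,\sqrt\rho)$. Since $(x-\sqrt\rho)_+\le x^2/\sqrt\rho$, this lowers the trace by at most $8\Lambda_j/\sqrt\rho$. The matrices $\mathbf A_j=\mathbf Q_j'/\rho$ therefore satisfy
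$$0\le p_j-\tau(\mathbf A_j)\le(\rho/2+2\sqrt\rho)\,\ell,\qquad\sum_j\tau(\mathbf A_j^2)\le2\ell.\tag{17}$$

**The cross terms.** We have $\mathbf Q_i'\preceq\mathbf Q_i\preceq\operatorname{cov}X_i$ and $\mathbf Q'_i\preceq\sqrt\rho\,\mathbf I$ for all $i$. Also $\operatorname{cov}S_j-E\,m_jm_j^T\succeq0$. Hence
$$\sum_{i:(j,i)\in\mathcal E}\operatorname{Tr}(\mathbf Q'_j\mathbf H_{ji}\mathbf Q'_i\mathbf H_{ji}^T)\le\operatorname{Tr}(\mathbf Q'_j\operatorname{cov}S_j)\le\operatorname{Tr}\big[\mathbf Q_j(\operatorname{cov}S_j-E\,m_jm_j^T)\big]+\sqrt\rho\,E|m_j|^2.$$
By (9), (15) and (16), the right side is at most
$$8d^2\Big(\Lambda_j+2^{-d}\cdot2\sqrt{K\Lambda_j\Lambda/\epsilon}\Big)+\frac{2K\sqrt\rho\,\Lambda}\epsilon .$$
Sum over $j$, using $\sum_j\sqrt{\Lambda_j}\le\sqrt{K\Lambda}$ and $2^{-d}\cdot2K/\sqrt\epsilon\le1$. After division by $N\rho^2$ we get
$$\sum_{(j,i)\in\mathcal E}\tau(\mathbf A_j\mathbf H_{ji}\mathbf A_i\mathbf H_{ji}^T)\le\Big(4d^2+\frac{K^2\sqrt\rho}{2\epsilon}\Big)\ell.\tag{18}$$

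**The limit.** By (3), there are powers tending to zero, and inputs at those powers, with $\ell\to2/\overline{\mathcal S}_0$. The bounds (17) and (18) are uniform in $N$. Multiply each $\mathbf A_j$ by $p_j/\tau(\mathbf A_j)$, which tends to one. This makes the family feasible and proves the theorem. ∎

## Appendix C: Proof of Theorem 8

We combine Theorem 5 with a spectral argument of the kind used for the Lovász number of a random graph [27].

Choose $r<1$ such that $\zeta'=\zeta\,1\{|\zeta|\le r\}$ has $\mu:=E(\operatorname{Re}\zeta')^2>0$. Put $c_{ji}=C_{ji}1\{|C_{ji}|\le r\}$ for $i\ne j$, and $c_{jj}=0$. Consider the two matrices
$$\big(|c_{ji}|^2-E|\zeta'|^2\big)_{j,i}\qquad\text{and}\qquad\big(c_{ji}^2-E\zeta'^2\big)_{j,i}.$$
Their entries are bounded and independent, and centered off the diagonal. With probability tending to one, both have operator norm at most $c_0\sqrt K$ for an absolute constant $c_0$ [28, Theorem 4.4.5]. The same then holds for their submatrices. Assume this event.

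Let $\mathcal J=\{j:C_{jj}\ge1\}$. Let $\mathcal E$ consist of the cross links within $\mathcal J$ that have $|C_{ji}|\le r$. These links have $|h_{ji}|\le r$, so Theorem 5 applies with $\epsilon=1-r^2$. Take the family it provides.

For $j\in\mathcal J$ put $\mathbf A_j'=\mathbf A_j/C_{jj}^2\preceq\mathbf A_j$, and let $\mathbf A'=\sum_{j\in\mathcal J}\mathbf A'_j$. Then $\tau(\mathbf A')=|\mathcal J|/\Gamma\ge\theta$. Form $\alpha$ and $\beta$ from the $\mathbf A_j'$. Since $h_{ji}=C_{ji}/C_{ii}$, (4) gives
$$\sum_{(j,i)\in\mathcal E}\tau(\mathbf A_j\mathbf H_{ji}\mathbf A_i\mathbf H_{ji}^T)\ge\sum_{i,j\in\mathcal J}\big[|c_{ji}|^2\alpha_{ji}+\operatorname{Re}(c_{ji}^2\beta_{ji})\big].$$
Replace $|c_{ji}|^2$ and $c_{ji}^2$ by $E|\zeta'|^2$ and $E\zeta'^2$. Because $\alpha$ and $\beta$ are positive semidefinite, the right side changes by at most
$$c_0\sqrt K\,(\operatorname{Tr}\alpha+\operatorname{Tr}\beta)\le c_0\sqrt K\sum_j\tau(\mathbf A_j^2).$$

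Let $a=\sum_{i,j}\alpha_{ji}$ and $b=\sum_{i,j}\beta_{ji}$. Then $0\le b\le a$ and $a+b=\tau(\mathbf A'^2)\ge\theta^2$. After the replacement, the right side equals
$$(a+b)\,E(\operatorname{Re}\zeta')^2+(a-b)\,E(\operatorname{Im}\zeta')^2\ge\mu\theta^2 .$$
Letting $\eta\to0$ in Theorem 5, we obtain
$$\mu\theta^2\le\frac{8d^2+4c_0\sqrt K}{\overline{\mathcal S}_0}.$$
Since $d=O(\log K)$, the theorem follows. ∎

## Appendix D: Proof of Theorem 11

**Part 1.** By (2) we may assume $K\ge3$. Put $t=\log K\ge1$, take $N=2$, and let
$$X_j=\sqrt t\,(B_j-\nu)$$
on the real axis. Here the $B_j$ are independent Bernoulli variables with mean $\nu<\frac12$, and $t\nu(1-\nu)=2\rho/K$. Thus $\nu\sim2\rho/(Kt)$ as $\rho\to0$.

Fix complex coefficients $c_i$, and regard $a_i=\sqrt t\,c_i$ as vectors in $\mathbb R^2$. The density of $\sum_ic_iX_i+Z$ with respect to the law of $Z$ is a finite sum of exponentials. Expanding it in $\nu$ gives
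$$1+\nu\sum_iw_i(y)+O(\nu^2),\qquad w_i(y)=e^{\langle a_i,y\rangle-|a_i|^2/2}-1-\langle a_i,y\rangle,$$
with the error measured in Gaussian $L^3$ norm. A Gaussian integral shows that $E[w_iw_k]=\Phi(\langle a_i,a_k\rangle)$, where $\Phi(x)=e^x-1-x$. Since $(1+x)\log(1+x)=x+x^2/2+O(|x|^3)$ uniformly for $x\ge-1$,
$$D\Big(\sum_ic_iX_i\Big)=\frac{\nu^2}2\sum_{i,k}\Phi(\langle a_i,a_k\rangle)+O(\nu^3).$$

By (5),
$$\Lambda_j=\nu^2\Big[\tfrac12\Phi(t)+\sum_{i\ne j}\Phi(t\operatorname{Re}h_{ji})\Big]+O(\nu^3).$$
Now $\Phi(t)\le K$, and $\Phi(x)\le|x|$ for $x\le0$. Hence
$$\Lambda\le K\cdot\frac{4\rho^2}{K^2t^2}\Big(\frac K2+Kt\Big)+o(\rho^2)\le\frac{6\rho^2}t+o(\rho^2).$$
With $N=2$, (3) gives $\underline{\mathcal S}_0\ge t/6$.

**Part 2.** If $|h+\frac34|<\frac1{20}$, then $|h|<1$, $2|h|^2\ge0.98$ and $|2h^2-1|\le0.28$. By (4) and $|\beta_{ji}|\le\alpha_{ji}$,
$$2\tau(\mathbf A_j\mathbf H\mathbf A_i\mathbf H^T)\ge\big(2|h|^2-|2h^2-1|\big)\alpha_{ji}+\operatorname{Re}\beta_{ji}\ge\tfrac12\alpha_{ji}+\operatorname{Re}\beta_{ji}.$$
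The diagonal terms $\tau(\mathbf A_j^2)=\alpha_{jj}+\beta_{jj}$ obey the same lower bound. Therefore
$$L(\mathbf A)\ge\tfrac12\tau\Big(\big(\textstyle\sum_j\mathbf A_j\big)^2\Big)+\tfrac12\sum_{i,j}\beta_{ji}\ge\tfrac12,$$
and $\mathcal S_G\le4$. ∎

## Appendix E: Proof of Theorem 12

We move a code from one channel to a nearby one. On the way we lower its power slightly and add a small Gaussian layer.

Fix a closed ball of regular channels with diameter at most one. The set $\mathcal W$ is the same throughout the ball. The letter $c$ denotes constants that depend only on the ball. Take two channels $C^0,C^1$ in the ball at distance $\delta>0$. Let $C(\lambda)$, $0\le\lambda\le\delta$, be the unit-speed segment between them.

In this appendix the direct gains are not absorbed into the inputs, so $Y_j=\sum_iC_{ji}X_i+Z_j$ and $E|X_i|^2\le NP$. Let $P\le1$. Take zero-mean inputs $X_i$ of finite support for $C^0$, with total deficit $\Lambda^0$. By (2) and (3), it suffices to consider inputs with
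$$NP^2/c\le\Lambda^0\le cNP^2.$$

Let $U_i\sim\mathcal N(0,P\mathbf I)$ be independent of each other and of the inputs. Define
$$X_i(\lambda)=e^{-\kappa\lambda}(X_i+\lambda U_i),\qquad P(\lambda)=e^{-2\kappa\lambda}(1+\lambda^2)P,\qquad a_{ji}(\lambda)=e^{-\kappa\lambda}C_{ji}(\lambda).$$
Choose the constant $\kappa$, depending only on the ball, so that $\dot a_{jj}\le-a_{jj}$ for all $j$.

**Weak links.** Let $S_j=\sum_{i:(j,i)\in\mathcal W}a_{ji}(X_i+\lambda U_i)$. Delete the strong links of $C(\lambda)$. The deficit of the inputs $X_i(\lambda)$ at power $P(\lambda)$ is then
$$\Lambda(\lambda)=\sum_j\Big[\tfrac12a_{jj}^2\big(NP-E|X_j|^2\big)+D\big(a_{jj}(X_j+\lambda U_j)+S_j\big)-D(S_j)\Big],$$
and $\Lambda(0)\le\Lambda^0$. The first term in each bracket is nonincreasing in $\lambda$.

Put $W=\Lambda(\lambda)+\Lambda^0$, and differentiate the other two terms using (7). The conditional means that appear are bounded as follows.

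- Two uses of (6) give $D(a_{ii}X_i)\le\Lambda(\lambda)$. By Lemma 3, the conditional mean of each weak interferer $X_i$ has second moment at most $cW$.
- The conditional mean of each $U_i$ has second moment at most $cNP^2\le cW$, since this holds even when all other signals are revealed.

Thus $|\frac d{d\lambda}D(S_j)|\le cW$. Let $x^2$ be the second moment of the conditional mean of $X_j$ at receiver $j$. The derivative of the middle term is at most
$$-a_{jj}^2x^2+cx\sqrt W+cW.$$
Maximizing over $x$ bounds this by a constant times $W$. So $\dot W\le cW$, and Grönwall's inequality gives
$$\Lambda(\delta)\le(2e^{c\delta}-1)\Lambda^0\le e^{2c\delta}\Lambda^0.\tag{19}$$

**Strong links.** Set $\lambda=\delta$, restore the strong links, and let $(j,i)$ be one of them. Since $X_i$ and $U_i$ are independent,
$$I(X_i(\delta);Y_j)\ge I(X_i;Y_j)+I(U_i;Y_j).$$
For a white Gaussian input, white Gaussian noise is the worst independent noise of a given power. Hence
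$$I(U_i;Y_j)\ge\tfrac12NP\delta^2|a_{ji}|^2-cNP^2 .$$

For the other term, multiply $Y_j$ by $a_{ii}/a_{ji}$, which has modulus below one, and add independent Gaussian noise. This produces $a_{ii}X_i+R+Z$, where $R$ is independent of $X_i$ and $E|R|^2\le cNP$.

We have $a_{ii}\le e^{-\delta}C^0_{ii}$ and $D(C_{ii}^0X_i)\le\Lambda^0$. By Lemma 3,
$$E\big|E[X_i\mid sX_i+R+Z]\big|^2\le c_\delta NP^2\qquad(0\le s\le a_{ii}),$$
where $c_\delta$ may also depend on $\delta$. Integrating (7) in $s$ and using Cauchy–Schwarz gives $D(a_{ii}X_i+R)-D(R)\le c_\delta NP^{3/2}$. The bound on $\Lambda^0$ also forces $E|X_i|^2\ge NP-cNP^2$. By (5),
$$I(X_i(\delta);Y_j)\ge\tfrac12NP\big(a_{ii}^2+\delta^2|a_{ji}|^2\big)-c_\delta NP^{3/2}.$$
For small $P$, uniformly in $N$, this exceeds $\frac12NPa_{ii}^2(1+\delta^2)$, which bounds the rate of user $i$. So with random codes drawn from the laws of the $X_i(\delta)$, every receiver can remove its strong interferers. The deficit $\Lambda(\delta)$ is therefore achievable on $C^1$.

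**Conclusion.** The logarithm of $\Gamma P$ changes by at most $c\delta$ along the path. By (19),
$$\mathcal S(P(\delta);C^1)\ge e^{-c\delta}\,\mathcal S(P;C^0)$$
for all small $P$. The ratio $P(\delta)/P$ does not depend on $P$, so the same inequality holds for the lower limits and for the upper limits. Exchanging $C^0$ and $C^1$ shows that the logarithms of both slopes are Lipschitz on the ball. Both slopes lie in $[2,2K]$, so they are Lipschitz too. ∎

## Appendix F: Proof of Theorem 13

For a graph with $q$ vertices, let $V$ be the set of the $3q$ pairs $(x,a)$, where $x$ is a vertex and $a\in\{1,2,3\}$ is a color. Say that $(x,a)$ and $(y,b)$ *conflict* if $x=y$ and $a\ne b$, or if $x,y$ are adjacent and $a=b$.

The following theorem combines two known reductions. The first takes a Turing machine to a synchronous game [18]. The second takes such a game to a 3-coloring game, and preserves the existence of both exact and approximate perfect quantum strategies [19].

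**Theorem 14 ([18], [19]).** *From a Turing machine one can compute a finite graph with the following properties.*

1. *If the machine halts, there are projections $\Pi_{xa}$ on a finite-dimensional complex space such that $\sum_a\Pi_{xa}=\mathbf I$ for each $x$, and the projections of conflicting pairs are orthogonal.*
2. *If it does not halt, no sequence of finite-dimensional strategies has $\langle\xi,(\mathbf E_{xa}\otimes\mathbf F_{yb})\xi\rangle\to0$ for all conflicting pairs. Here a strategy consists of a unit vector $\xi$ and positive semidefinite matrices with $\sum_a\mathbf E_{xa}=\sum_a\mathbf F_{xa}=\mathbf I$ for each $x$.*

We first turn the second case into a matrix inequality. Below, $\|\cdot\|$ is the Frobenius norm, and $\sum_{u\sim v}$ runs over unordered conflicting pairs.

**Lemma 15.** *If the machine does not halt, there are $q'\in[1,q)$ and an integer $M\ge1$ such that all real positive semidefinite matrices $(\mathbf A_v)_{v\in V}$, of any common size, satisfy*
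$$\Big\|\sum_v\mathbf A_v\Big\|^2\le q'\sum_v\|\mathbf A_v\|^2+M\sum_{u\sim v}\operatorname{Tr}(\mathbf A_u\mathbf A_v).\tag{20}$$

*Proof.* The graph is not 3-colorable, so $q\ge4$. Suppose that for every $M$ some family violates (20) with $q'=q-1/M$. Normalize it so that $\sum_v\|\mathbf A_v\|^2=1$, and let $M\to\infty$. The left side of (20) is at most $3q$. Hence $\operatorname{Tr}(\mathbf A_u\mathbf A_v)\to0$ for all conflicting pairs.

Put $\mathbf B_x=\sum_a\mathbf A_{xa}$ and $\mathbf B=q^{-1}\sum_x\mathbf B_x$. Then $\sum_x\|\mathbf B_x\|^2\to1$, while $q\|\mathbf B\|^2\ge1-1/(qM)$. Therefore
$$\sum_x\|\mathbf B_x-\mathbf B\|^2=\sum_x\|\mathbf B_x\|^2-q\|\mathbf B\|^2\to0 .$$

Let $\mathbf B'=\mathbf B+\sum_x|\mathbf B_x-\mathbf B|+\eta\mathbf I$, where $|\cdot|$ is the matrix absolute value and $\eta>0$ is chosen so that $\|\eta\mathbf I\|\to0$. Then $\mathbf B'$ is invertible, $\mathbf B'\succeq\mathbf B_x$, and $\|\mathbf B'-\mathbf B_x\|\to0$. Add $\mathbf B'-\mathbf B_x$ to $\mathbf A_{x1}$ for each $x$, and call the new family $\mathbf A'$. It satisfies $\sum_a\mathbf A'_{xa}=\mathbf B'$.

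Now
$$\mathbf E_{xa}=\mathbf F_{xa}=\mathbf B'^{-1/2}\mathbf A'_{xa}\mathbf B'^{-1/2},\qquad\xi=\operatorname{vec}(\mathbf B')/\|\mathbf B'\|$$
is a strategy, and
$$\langle\xi,(\mathbf E_{xa}\otimes\mathbf F_{yb})\xi\rangle=\frac{\operatorname{Tr}(\mathbf A'_{xa}\mathbf A'_{yb})}{\|\mathbf B'\|^2}.$$
The denominator tends to $1/q$, and the numerator tends to zero on conflicting pairs. This contradicts Theorem 14. ∎

**The channels.** We amplify the gap with a lexicographic product, as is done for classical coloring [29]. Two words in $V^k$ conflict if their letters conflict at the first position where they differ.

For integers $M,k\ge1$, form a channel with $M$ users for each word, so that $K=M(3q)^k$. The direct gains are $1$. The cross gain is $\frac12$ between users whose words conflict, and $0$ otherwise. This channel is regular with $\epsilon=\frac34$, and
$$L(\mathbf A)=\sum_j\tau(\mathbf A_j^2)+\sum_{i\sim j}\tau(\mathbf A_i\mathbf A_j).$$

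**If the machine halts.** Take the direct sum of the three cyclic shifts of the colors, so that every $\Pi_{xa}$ has normalized trace $\frac13$. For a word $w$, let $\Pi_w$ be the tensor product of the projections of its letters, viewed as a real matrix. Give each user of $w$ the matrix $3^k\Pi_w/K$. This family is feasible, all its cross terms vanish, and $L=3^k/K$. By Lemma 9,
$$\underline{\mathcal S}_0\ge2K\,3^{-k}\quad\text{for all }M,k.\tag{21}$$

**If the machine does not halt.** Take $q'$ and $M$ from Lemma 15. Positive semidefinite matrices indexed by $V^k$ satisfy
$$\Big\|\sum_w\mathbf A_w\Big\|^2\le q'^{\,k}\Big(\sum_w\|\mathbf A_w\|^2+M\sum_{w\sim w'}\operatorname{Tr}(\mathbf A_w\mathbf A_{w'})\Big).$$
This follows by induction on $k$. Apply (20) to the sums over words with a given first letter, apply the induction hypothesis to each such sum, and use $q'\ge1$.

Given a feasible family, let $\mathbf A_w$ be the sum of the matrices of the $M$ users of $w$. Then $\|\mathbf A_w\|^2$ is at most $M$ times the sum of their squared norms. Hence
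$$1\le\tau\Big(\big(\textstyle\sum_j\mathbf A_j\big)^2\Big)\le Mq'^{\,k}L(\mathbf A),$$
so $\mathcal S_G\le2Mq'^{\,k}$. By Theorem 6,
$$\overline{\mathcal S}_0\le(8d^2+2)\,(q'/q)^k\cdot2K\,3^{-k}\quad\text{for this }M\text{ and all }k.\tag{22}$$

**The contradiction.** Suppose an algorithm as in Theorem 13 exists. Run it on these channels for all pairs $(M,k)$ in turn, and stop when its output satisfies $s\,g(K)<2K\,3^{-k}$.

If the machine halts, (21) shows that this search never stops. If the machine does not halt, fix $M$ as in (22). Then $\log K=O(k)$, so $g(K)^2(8d^2+2)=e^{o(k)}$, while $(q'/q)^k$ decays exponentially. The search therefore stops. Running it alongside the machine would decide the halting problem, which is impossible. ∎
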